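\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\blacksquare$\par\medskip}
\newcommand{\eproofstate}{\hfill $\blacksquare$}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\val}{val}

\title{Maximal sparse subgraphs and generic rigidity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a graph $d$-sparse if no set $X$ of at least $d$ of its vertices spans more than $d|X|-\binom{d+1}{2}$ edges. Independent sets in the generic $d$-dimensional rigidity matroid are $d$-sparse, but the converse fails for $d\geq 3$. Cheng and Sitharam (for $d=3$) and Guler and Jackson (for $d\leq 11$) proved that the rank of a graph is nevertheless at most the number of edges in any of its maximal $d$-sparse subgraphs. We prove this for every $d$, as conjectured by Guler and Jackson, and obtain the same bound for the cofactor and hyperconnectivity matroids. We also extend to all dimensions the upper bound in Dress's conjecture, which was recently established for $d=3$ by Jackson, Jord\'an and Vill\'anyi.
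\end{abstract}

\section{Introduction}

A {\em $d$-dimensional (bar-and-joint) framework} $(G,p)$ consists of a finite simple graph $G=(V,E)$ and a map $p:V\to\R^d$. It is {\em rigid} if its points cannot be moved continuously so that the edge lengths stay fixed while some other distance changes. The map $p$ is {\em generic} if its $d|V|$ coordinates are algebraically independent over $\Q$.

The {\em rigidity matrix} of $(G,p)$ has a row for each edge and $d$ columns for each vertex. The row of $uv$ has $p(u)-p(v)$ in the columns of $u$, $p(v)-p(u)$ in the columns of $v$, and zeros elsewhere. All generic maps $p$ give the same row matroid, the {\em $d$-dimensional rigidity matroid} $\cR_d(G)$, whose rank we denote by $r_d(G)$ or $r_d(E)$. The complete graph on $n\geq d$ vertices has rank $dn-\binom{d+1}{2}$, and $K_{d+2}$ is a circuit. When $|V|\geq d+1$, a generic framework $(G,p)$ is rigid exactly when $r_d(G)=d|V|-\binom{d+1}{2}$, and we then call $G$ {\em rigid in $\R^d$}. These standard facts can be found in \cite{W}. No combinatorial description of $r_d$ is known for any $d\geq 3$.

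A graph is {\em $d$-sparse} if no set $X$ of at least $d$ vertices spans more than $d|X|-\binom{d+1}{2}$ edges. The observation that independent graphs are $d$-sparse goes back to Maxwell \cite{M}. The converse is elementary for $d=1$, and for $d=2$ it is the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{La}. It is false for $d\geq 3$, where the maximal $d$-sparse subgraphs of a graph can even have different sizes. Jord\'an asked in 2008 whether each of them still has at least $r_3(G)$ edges when $d=3$, and Cheng and Sitharam \cite{CS} showed that this is so. Guler and Jackson \cite{GJ} proved the corresponding statement for $d\leq 11$, which is the largest range we know of, and conjectured that it holds for all $d$. Our main result, Theorem \ref{thm:main} below, confirms their conjecture: {\em for every $d\geq 1$, each maximal $d$-sparse subgraph of $G$ has at least $r_d(G)$ edges.}

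The proofs in \cite{CS,GJ} cover a sparse graph by its critical components, and find a component which shares only an independent set of edges with the others. We will see in Proposition \ref{prop:example} that such a component need not exist when $d$ is large. We show instead that the stress spaces of the components are linearly independent. This can be checked one vertex at a time. There it follows by combining a counting inequality from \cite{GJ} with a known criterion for independence among the linear dependencies of generic vectors, which originates in Whiteley's work on scene analysis \cite{Wscene}. We include short proofs of both ingredients.

The argument has two further consequences. Dress conjectured a formula for the rank of an $\cR_3$-closed graph in terms of its maximal cliques, and Jackson, Jord\'an and Vill\'anyi \cite{JJV} recently proved that this formula is an upper bound. Theorem \ref{thm:dress} gives the corresponding upper bound in every dimension. Theorem \ref{thm:other} extends our main result to the cofactor and hyperconnectivity matroids.

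\section{Sparse subgraphs}\label{sec:sparse}

Throughout, $d$ is a positive integer. We regard edges as pairs of vertices, and write $K(X)$ for the set of all pairs in a set $X$. Given a graph $H=(V,F)$ and $X\subseteq V$, put $i_H(X)=|F\cap K(X)|$. When $H$ is $d$-sparse, we call $X$ {\em $d$-critical} if $|X|\geq d$ and $i_H(X)=d|X|-\binom{d+1}{2}$. The maximal $d$-critical sets are the {\em $d$-critical components} of $H$. (In \cite{GJ} single edges also count as critical. We will not need this convention.)

Our families of sets are finite and indexed, so repeated members are allowed. For a family $\cX$, let $V(\cX)=\bigcup_{X\in\cX}X$ and $K(\cX)=\bigcup_{X\in\cX}K(X)$, and let $\deg_\cX(U)$ be the number of members of $\cX$ which contain $U$. Following \cite{GJ}, we call $\cX$ {\em $t$-thin} if any two members have at most $t$ common elements, and call a $k$-set $U$ a {\em $k$-hinge} if $\deg_\cX(U)\geq 2$. Let $\Theta_k(\cX)$ be the set of $k$-hinges and put
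$$a_k(\cX)=\sum_{U\in\Theta_k(\cX)}(\deg_\cX(U)-1).$$
For a non-empty family $\cX$ we have $a_0(\cX)=|\cX|-1$,
\begin{equation}\label{eq:a}
a_1(\cX)=\sum_{X\in\cX}|X|-|V(\cX)|\quad\mbox{and}\quad
a_2(\cX)=\sum_{X\in\cX}\binom{|X|}{2}-|K(\cX)|.
\end{equation}
We say that $\cX$ is {\em $t$-spread} if $a_1(\cY)\leq t\,a_0(\cY)$ for every non-empty subfamily $\cY$ of $\cX$. By (\ref{eq:a}), this inequality is the same as
\begin{equation}\label{eq:spread}
\sum_{Y\in\cY}(|Y|-t)\leq |V(\cY)|-t.
\end{equation}

For a vertex $v$, let $\cX/v$ be the family of sets $X-v$ with $v\in X\in\cX$. Suppose that $\cY$ is a non-empty family whose members all contain $v$. Sorting its hinges according to whether they contain $v$ gives
\begin{equation}\label{eq:link}
a_0(\cY)=a_0(\cY/v),\qquad a_k(\cY)=a_k(\cY/v)+a_{k-1}(\cY/v)\quad\mbox{for $k=1,2$.}
\end{equation}
We say that $\cX$ is {\em locally $t$-spread} if $\cX/v$ is $t$-spread for every $v$. By (\ref{eq:link}), every $(t+1)$-spread family is locally $t$-spread. In particular, so is every $t$-spread family.

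The next two results are a streamlined form of the counting in \cite[Section 2]{GJ}. Theorem \ref{thm:spread} can also be read off from Lemma 2.1 and the case $k=0$ of Lemma 2.3(c) in that paper.

\begin{lemma}\label{lem:count}
Let $\cX$ be a $(d-1)$-thin family such that
\begin{equation}\label{eq:count}
d\,a_1(\cY)-a_2(\cY)\leq\binom{d+1}{2}a_0(\cY)
\end{equation}
for every non-empty subfamily $\cY$. Then $\cX$ is $d$-spread.
\end{lemma}
\bproof We use induction on $d$. The hypotheses are inherited by subfamilies, so it is enough to show that $a_1(\cX)\leq d\,a_0(\cX)$ when $\cX$ is non-empty. If $d=1$, then the members of $\cX$ are pairwise disjoint and $a_1(\cX)=0$.

Let $d\geq 2$ and $v\in V(\cX)$. The family $\cX/v$ is $(d-2)$-thin. Each of its non-empty subfamilies has the form $\cY/v$, where $\cY$ is a subfamily of $\cX$ whose members all contain $v$. Substituting (\ref{eq:link}) into (\ref{eq:count}) gives
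$$(d-1)\,a_1(\cY/v)-a_2(\cY/v)\leq\binom{d}{2}a_0(\cY/v).$$
Hence $a_1(\cX/v)\leq(d-1)\,a_0(\cX/v)$ by induction. We sum this inequality over $v\in V(\cX)$. Since $\sum_v a_0(\cX/v)=a_1(\cX)$ and $\sum_v a_1(\cX/v)=2a_2(\cX)$, the result is $2a_2(\cX)\leq(d-1)\,a_1(\cX)$. Therefore
$$\frac{d+1}{2}\,a_1(\cX)\leq d\,a_1(\cX)-a_2(\cX)\leq\frac{d(d+1)}{2}\,a_0(\cX),$$
as required.
\eproof

\begin{theorem}\label{thm:spread}
The $d$-critical components of a $d$-sparse graph $H$ form a $d$-spread family.
\end{theorem}
\bproof Let $\cX$ be this family. If distinct $X,Y\in\cX$ had $|X\cap Y|\geq d$, then we would have
$$i_H(X\cup Y)\geq i_H(X)+i_H(Y)-i_H(X\cap Y)\geq d|X\cup Y|-\binom{d+1}{2}.$$
This would make $X\cup Y$ a $d$-critical set, contrary to the maximality of $X$ and $Y$. So $\cX$ is $(d-1)$-thin.

Let $\cY$ be a non-empty subfamily of $\cX$. An edge $e\in K(\cY)$ of $H$ is counted $\deg_\cY(e)$ times in $\sum_{Y\in\cY}i_H(Y)$, and hence
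$$\sum_{Y\in\cY}\left(d|Y|-\binom{d+1}{2}\right)-a_2(\cY)\leq i_H(V(\cY))\leq d|V(\cY)|-\binom{d+1}{2}.$$
By (\ref{eq:a}), this rearranges to (\ref{eq:count}). Now apply Lemma \ref{lem:count}.
\eproof

Guler and Jackson \cite[Section 4]{GJ} suggested that their conjecture might be proved by showing that the $d$-critical components are {\em iteratively independent}. This means that they can be ordered so that, for each component, the pairs which it shares with earlier components are independent in $\cR_d$. The following example shows that this can fail, whichever component is placed last.

\begin{proposition}\label{prop:example}
For each $d\geq 107$ there is a $d$-sparse graph $H$ with eight $d$-critical components, such that each component induces an $\cR_d$-dependent subgraph and each edge of $H$ lies in at least two components.
\end{proposition}
\bproof Let $L$ be the double banana, obtained by gluing two copies of $K_5$ along an edge $e$ and then deleting $e$. It is $3$-sparse and has $8$ vertices and $18$ edges. Put $n=d-29\geq 78$. Start with the disjoint union of two copies of $K_n$ on sets $A_1,A_2$, two copies of $K_{26}$ on sets $B_1,B_2$, and two copies of $L$ on sets $C_1,C_2$. Put $A=A_1\cup A_2$, $B=B_1\cup B_2$ and $C=C_1\cup C_2$. Form $H$ by adding all edges which join two different sets among $A,B,C$. A set $Y\subseteq C$ with $|Y|\geq 3$ which meets both $C_1$ and $C_2$ has $3|Y|-i_H(Y)\geq 3+5$. So $H[C]$ is $3$-sparse, and each of its $3$-critical sets lies in $C_1$ or in $C_2$.

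Let $\nu(Y)$ be the number of non-adjacent pairs in a vertex set $Y$. If $|Y|=d+s$ with $s\geq 0$, then
\begin{equation}\label{eq:nonedges}
d|Y|-\binom{d+1}{2}-i_H(Y)=\nu(Y)-\binom{s}{2}.
\end{equation}
For such a set write $|Y\cap A|=n+\alpha$, $|Y\cap B|=26+\beta$ and $|Y\cap C|=3+\gamma$, so that $s=\alpha+\beta+\gamma$. Let $x,y,z$ be the positive parts of $\alpha,\beta,\gamma$. Then $x\leq n$, $y\leq 26$ and $z\leq 13$.

Expanding $(n-|Y\cap A_1|)(n-|Y\cap A_2|)\geq 0$ shows that $\nu(Y\cap A)\geq nx$, and in the same way $\nu(Y\cap B)\geq 26y$. The analogue of (\ref{eq:nonedges}) for the $3$-sparse graph $H[C]$ gives $\nu(Y\cap C)\geq\binom{z}{2}$. Since $n\geq 78$, we have
\begin{align*}
\binom{s}{2}\leq\binom{x+y+z}{2}
&=\binom{z}{2}+y\left(z+\frac{y-1}{2}\right)+x\left(y+z+\frac{x-1}{2}\right)\\
&\leq\binom{z}{2}+\left(26-\frac12\right)y+\left(n-\frac12\right)x\;\leq\;\nu(Y)-\frac{x+y}{2}.
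\end{align*}
Thus $H$ is $d$-sparse.

If $Y$ is $d$-critical, then $x=y=0$, so $\gamma\geq s$ and
$$\binom{s}{2}=\nu(Y)\geq\nu(Y\cap C)\geq\binom{\gamma}{2}\geq\binom{s}{2}.$$
It follows that $Y\cap A$ and $Y\cap B$ are cliques and that $Y\cap C$ is $3$-critical in $H[C]$. Hence $Y$ lies in one of the eight sets $A_i\cup B_j\cup C_k$. Each of these has $d+5$ vertices and $10$ non-adjacent pairs, so is $d$-critical by (\ref{eq:nonedges}). They are therefore the $d$-critical components.

Every edge of $H$ lies in a component and avoids one of $A,B,C$, so it lies in at least two components. Finally, if we restore the edge $e$ in $C_k$, then $A_i\cup B_j\cup C_k$ contains two copies of $K_{d+2}$ through $e$. By circuit elimination, it induces a dependent subgraph of $H$.
\eproof

\section{Stresses}\label{sec:stress}

Subspaces $Z_1,\ldots,Z_m$ of a vector space are {\em independent} if their sum is direct. Given a finite set $W$, a map $q:W\to\R^d$ and $X\subseteq W$, let
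$$Z_q(X)=\Big\{\lambda\in\R^W:\ \lambda(w)=0\mbox{ for all }w\notin X,\ \ \sum_{w\in W}\lambda(w)q(w)=0\Big\}$$
be the space of linear dependencies supported on $X$. If $q$ is generic and $|X|\geq d$, then $\dim Z_q(X)=|X|-d$.

The following lemma is known. It is a form of Whiteley's theorem on the liftings of generic pictures \cite{Wscene}. Closely related statements occur in the study of discriminantal arrangements \cite{A} and of higher order MDS codes \cite{BGM}.

\begin{lemma}\label{lem:generic}
Let $q:W\to\R^d$ be generic and let $\cX$ be a $d$-spread family of subsets of $W$. Then the spaces $Z_q(X)$, $X\in\cX$, are independent.
\end{lemma}
\bproof Suppose not. Then there are a subfamily $\cY=\{X_1,\ldots,X_m\}$ and non-zero vectors $\lambda_i\in Z_q(X_i)$ which are linearly dependent. Take $m$ as small as possible. Then $\lambda_1,\ldots,\lambda_m$ span a space of dimension $m-1$. After rescaling them we may assume that $\lambda_1+\cdots+\lambda_m=0$ and that $\lambda_1(w_0)=1$ for some $w_0\in X_1$.

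Consider all $m$-tuples of vectors in $\R^W$ which sum to zero and whose $i$th member is supported on $X_i$ for each $i$. They form a linear space defined over $\Q$, of dimension $\sum_i|X_i|-|V(\cY)|=a_1(\cY)$. The equation $\lambda_1(w_0)=1$ defines a rational affine hyperplane in this space. Hence the field $\mathbb K$ generated by the entries of $\lambda_1,\ldots,\lambda_m$ has transcendence degree at most $a_1(\cY)-1$ over $\Q$.

Each of the $d$ coordinate functions of $q$, viewed as a vector in $\R^W$, is orthogonal to $\lambda_1,\ldots,\lambda_m$. It thus satisfies $m-1$ independent linear equations over $\mathbb K$, and all its entries are $\mathbb K$-linear combinations of $|W|-m+1$ of them. Since $q$ is generic, comparing transcendence degrees gives
$$d|W|\leq a_1(\cY)-1+d(|W|-m+1).$$
So $a_1(\cY)>d(m-1)$, which contradicts the hypothesis that $\cX$ is $d$-spread.
\eproof

Fix a generic map $p:V\to\R^d$. A {\em stress} on a set $E\subseteq K(V)$ is a function $\omega:K(V)\to\R$ which vanishes outside $E$ and satisfies
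$$\sum_{u\in V-v}\omega(uv)\,(p(v)-p(u))=0\qquad\mbox{for all $v\in V$.}$$
The stresses on $E$ are the linear dependencies among the corresponding rows of the rigidity matrix, so they form a space $S(E)$ of dimension $|E|-r_d(E)$. In particular, for $|X|\geq d$,
\begin{equation}\label{eq:clique}
\dim S(K(X))=\binom{|X|}{2}-d|X|+\binom{d+1}{2}=\binom{|X|-d}{2}.
\end{equation}

Given a graph $G=(V,E)$ and a family $\cX$ of subsets of $V$, each of size at least $d$, put
$$\val_d(G,\cX)=|E\sm K(\cX)|+\sum_{X\in\cX}\left(d|X|-\binom{d+1}{2}\right)-a_2(\cX).$$
For $d=3$ this is the inclusion-exclusion count from the conjectures of Dress. Jackson and Jord\'an showed that it need not be an upper bound on $r_3(G)$ for an arbitrary $2$-thin cover \cite{JJdress}, but that it is one for iteratively independent covers \cite{JJrank}. We give a different sufficient condition, valid in all dimensions.

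\begin{theorem}\label{thm:cover}
Let $G=(V,E)$ be a graph and let $\cX$ be a locally $d$-spread family of subsets of $V$, each of size at least $d$. Then:\\[1mm]
(a) the spaces $S(K(X))$, $X\in\cX$, are independent;\\[1mm]
(b) $r_d(G)\leq\val_d(G,\cX)$.
\end{theorem}
\bproof (a) Suppose that $\sum_{X\in\cX}\omega_X=0$, where $\omega_X\in S(K(X))$. Fix $v\in V$ and define $q:V-v\to\R^d$ by $q(u)=p(v)-p(u)$. This map is generic. For each $X\in\cX$ which contains $v$, define $\lambda_X\in\R^{V-v}$ by $\lambda_X(u)=\omega_X(uv)$. The stress equation at $v$ says that $\lambda_X\in Z_q(X-v)$. The stresses $\omega_X$ with $v\notin X$ vanish on all pairs containing $v$, so the vectors $\lambda_X$ sum to zero. As $\cX/v$ is $d$-spread, Lemma \ref{lem:generic} shows that they are all zero. Thus every $\omega_X$ vanishes on every pair containing $v$. Since $v$ was arbitrary, $\omega_X=0$ for all $X\in\cX$.

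(b) Let $E'=E\cup K(\cX)$. The space $S(E')$ contains each $S(K(X))$, so (a) gives
\begin{equation}\label{eq:chain}
r_d(G)\leq r_d(E')=|E'|-\dim S(E')\leq|E'|-\sum_{X\in\cX}\dim S(K(X)).
\end{equation}
By (\ref{eq:a}) we have $|E'|=|E\sm K(\cX)|+\sum_{X\in\cX}\binom{|X|}{2}-a_2(\cX)$. Together with (\ref{eq:clique}), this shows that the right hand side of (\ref{eq:chain}) equals $\val_d(G,\cX)$.
\eproof

We cannot replace `locally $d$-spread' by `locally $(d+1)$-spread' in Theorem \ref{thm:cover}. The family $\cX$ of all $(d+2)$-subsets of the vertex set of $G=K_{d+3}$ is locally $(d+1)$-spread by (\ref{eq:spread}), but $\val_d(G,\cX)=\binom{d+3}{2}-(d+3)$ is less than $r_d(G)=\binom{d+3}{2}-3$.

\section{Main result}

We can now prove the conjecture of Guler and Jackson, in a slightly sharper form.

\begin{theorem}\label{thm:main}
Let $d\geq 1$, let $H=(V,F)$ be a maximal $d$-sparse subgraph of a graph $G=(V,E)$, and let $\cX$ be the family of $d$-critical components of $H$. Then
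$$r_d(G)\;\leq\;|F|-\sum_{U\in\Theta_2(\cX)\sm F}(\deg_\cX(U)-1)\;\leq\;|F|.$$
\end{theorem}
\bproof By Theorem \ref{thm:spread}, $\cX$ is $d$-spread and hence locally $d$-spread. So Theorem \ref{thm:cover} gives $r_d(G)\leq\val_d(G,\cX)$, and it remains to compute this value.

If $e\in E\sm F$, then $H+e$ is not $d$-sparse. Both ends of $e$ therefore lie in some $d$-critical set of $H$, and so $e\in K(\cX)$. This shows that $E\sm K(\cX)=F\sm K(\cX)$. Since each $X\in\cX$ is $d$-critical, we also have
$$\sum_{X\in\cX}\left(d|X|-\binom{d+1}{2}\right)=\sum_{X\in\cX}i_H(X)=|F\cap K(\cX)|+\sum_{U\in\Theta_2(\cX)\cap F}(\deg_\cX(U)-1).$$
Adding $|F\sm K(\cX)|$ and subtracting $a_2(\cX)$, we obtain
$$\val_d(G,\cX)=|F|-\sum_{U\in\Theta_2(\cX)\sm F}(\deg_\cX(U)-1),$$
as required.
\eproof

A $d$-sparse graph on $n\geq d$ vertices has at most $dn-\binom{d+1}{2}$ edges, so we obtain the following strengthening of Maxwell's condition.

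\begin{cor}\label{cor:rigid}
Let $d\geq 1$ and let $G$ be a graph on $n\geq d+1$ vertices which is rigid in $\R^d$. Then all maximal $d$-sparse subgraphs of $G$ have exactly $dn-\binom{d+1}{2}$ edges. \eproofstate
\end{cor}

\section{Two extensions}

We first apply Theorem \ref{thm:cover} to maximal cliques. A graph is {\em $\cR_d$-closed} if joining any two non-adjacent vertices increases $r_d$. Recall that an {\em infinitesimal motion} of $(G,p)$ is a map $\mu:V\to\R^d$ in the kernel of the rigidity matrix. It is {\em trivial} if $\mu(w)=Ap(w)+b$ for all $w\in V$, for some skew-symmetric matrix $A$ and some $b\in\R^d$. When $p$ is generic and $|V|\geq d+1$, the graph $G$ is rigid in $\R^d$ if and only if all infinitesimal motions of $(G,p)$ are trivial \cite{W}.

\begin{lemma}\label{lem:cliques}
In an $\cR_d$-closed graph $G$, the vertex sets of the maximal cliques of size at least $d+2$ form a $d$-spread family.
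\end{lemma}
\bproof Suppose not, and let $\cY=\{X_1,\ldots,X_m\}$ be a minimal subfamily with $a_1(\cY)>d(m-1)$. Then $m\geq 2$. Put $W=V(\cY)$. We will show that the graph $(W,K(\cY))$ is rigid in $\R^d$. Since $G$ is closed, $W$ is then a clique of $G$, which contradicts the maximality of $X_1$ and $X_2$.

Let $\cY'=\{X_1,\ldots,X_{m-1}\}$ and $I=X_m\cap V(\cY')$. We have $a_1(\cY)=a_1(\cY')+|I|$ and $a_1(\cY')\leq d(m-2)$. We may therefore delete $a_1(\cY)-d(m-1)$ vertices of $I$ from $X_m$, and at least $d$ vertices of $I$ will remain. The resulting family $\cY^*$ has $V(\cY^*)=W$ and $a_1(\cY^*)=d(m-1)$. Deleting a vertex from a member of a family never increases $a_1$, so $\cY^*$ is $d$-spread by the minimality of $\cY$.

Let $q:W\to\R^d$ be any generic map. By Lemma \ref{lem:generic}, the spaces $Z_q(X)$, $X\in\cY^*$, are independent. Their dimensions add up to $\sum_{X\in\cY^*}(|X|-d)=|W|-d$, so they span $Z_q(W)$. Hence $Z_q(X_1)+\cdots+Z_q(X_m)=Z_q(W)$. A function $f:W\to\R$ is orthogonal to $Z_q(X)$ exactly when its restriction to $X$ is a linear function of $q$. We deduce that
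\begin{itemize}
\item[($*$)] if $f$ is a linear function of $q$ on each $X_i$, then $f$ is a linear function of $q$ on $W$.
\end{itemize}

Now let $p:W\to\R^d$ be generic and let $\mu=(\mu_1,\ldots,\mu_d)$ be an infinitesimal motion of $(W,K(\cY))$ at $p$. On each $X_i$ we have $\mu(w)=A_ip(w)+b_i$ with $A_i$ skew-symmetric. Fix $k$ with $1\leq k\leq d$, and let $\hat p(w)$ be obtained from $p(w)$ by replacing its $k$th coordinate by $1$. The diagonal entries of $A_i$ are zero, so $\mu_k$ is a linear function of $\hat p$ on each $X_i$. Choose real numbers $s(w)$, $w\in W$, which are algebraically independent over the field generated by the coordinates of $p$. Then $q(w)=s(w)\hat p(w)$ defines a generic map. Applying ($*$) to $f(w)=s(w)\mu_k(w)$ shows that $\mu_k$ is a linear function of $\hat p$, and hence an affine function of $p$, on all of $W$.

This holds for each $k$, so there are $A$ and $b$ with $\mu(w)=Ap(w)+b$ for all $w\in W$. The points $p(w)$, $w\in X_1$, affinely span $\R^d$, so $A=A_1$. Thus $\mu$ is trivial and $(W,K(\cY))$ is rigid.
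\eproof

\begin{theorem}\label{thm:dress}
Let $d\geq 1$, let $G=(V,E)$ be an $\cR_d$-closed graph, and let $\cX$ be the family of vertex sets of its maximal cliques of size at least $d+2$. Then $r_d(G)\leq\val_d(G,\cX)$. Equality holds if and only if $S(E)$ is spanned by the stresses on the copies of $K_{d+2}$ in $G$.
\end{theorem}
\bproof The inequality follows from Lemma \ref{lem:cliques} and Theorem \ref{thm:cover}. Here $E'=E$ in (\ref{eq:chain}), so equality holds if and only if the spaces $S(K(X))$, $X\in\cX$, span $S(E)$. Every copy of $K_{d+2}$ lies in a member of $\cX$, so it remains to check that each $S(K(X))$ is spanned by stresses on such copies. Fix $T\subseteq X$ with $|T|=d$. For each pair $uv\in K(X\sm T)$, the circuit $K(T\cup\{u,v\})$ has a stress which is non-zero on $uv$ and zero on the rest of $K(X\sm T)$. These stresses are linearly independent, and they form a basis by (\ref{eq:clique}).
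\eproof

For $d=3$, the inequality in Theorem \ref{thm:dress} is due to Jackson, Jord\'an and Vill\'anyi \cite[Section 3]{JJV}. Their proof also treats one vertex at a time, but it uses coning to reduce to the characterisation of rigidity in the plane. It needs only that the neighbourhood of each vertex induces an $\cR_2$-closed graph. Our hypothesis can be weakened in the same way. If $d\geq 2$ and every neighbourhood induces an $\cR_{d-1}$-closed graph, then each $\cX/v$ is $(d-1)$-spread by Lemma \ref{lem:cliques}, and so Theorem \ref{thm:cover} still applies.

\medskip
We next consider two relatives of $\cR_d$. Each is the row matroid of an $|E|\times d|V|$ matrix, defined using a fixed ordering of $V$, in which the row of an edge $uv$ with $u<v$ is zero outside the columns of $u$ and $v$.
\begin{itemize}
\item For the {\em $C^{d-2}_{d-1}$-cofactor matroid} \cite{W}, take a generic $p:V\to\R^2$ and write $p(u)-p(v)=(x,y)$. The row has $(x^{d-1},x^{d-2}y,\ldots,y^{d-1})$ in the columns of $u$, and the negative of this vector in the columns of $v$.
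\item For the {\em $d$-hyperconnectivity matroid} \cite{K}, take a generic $p:V\to\R^d$. The row has $p(v)$ in the columns of $u$ and $-p(u)$ in the columns of $v$.
\end{itemize}
In both matroids the complete graph on $n\geq d$ vertices has rank $dn-\binom{d+1}{2}$, see \cite{W,K}.

For the cofactor matroid we need the GM-MDS theorem, which was proved independently by Lovett \cite{Lo} and by Yildiz and Hassibi \cite{YH}. The version below is a special case of \cite[Theorem 1.7]{Lo}. It is stated there for indeterminates over a finite field. This implies the real version, because an integer polynomial which is non-zero modulo a prime is non-zero.

\begin{lemma}\label{lem:gmmds}
Let $W$ be a finite set, let $c_w$, $w\in W$, be algebraically independent real numbers, and let $k\geq 1$. Suppose that $T_1,\ldots,T_m\subseteq W$ each have size less than $k$, and that
$$\sum_{i\in I}(k-|T_i|)+\Big|\bigcap_{i\in I}T_i\Big|\leq k$$
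for every non-empty $I\subseteq\{1,\ldots,m\}$. Let $P_i$ be the space of real polynomials of degree less than $k$ which vanish at $c_w$ for all $w\in T_i$. Then $P_1,\ldots,P_m$ are independent. \eproofstate
\end{lemma}

\begin{theorem}\label{thm:other}
For every $d\geq 1$, Theorems \ref{thm:cover}(b) and \ref{thm:main} remain true when $r_d$ is replaced by the rank function of the $C^{d-2}_{d-1}$-cofactor matroid or of the $d$-hyperconnectivity matroid.
\end{theorem}
\bproof Define stresses to be the linear dependencies among the rows of the relevant matrix. Fix $v\in V$, put $W=V-v$, and for $u\in W$ let $q(u)$ be the vector which the row of $uv$ has in the columns of $v$. The proofs of the two theorems used only the rank of complete graphs and the fact that, for each $v$, the conclusion of Lemma \ref{lem:generic} holds for this map $q$. That conclusion is not affected if the vectors $q(u)$ are multiplied by non-zero scalars.

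For hyperconnectivity we have $q(u)=\pm p(u)$, so Lemma \ref{lem:generic} applies directly.

For the cofactor matroid we may rescale so that $q(u)=(1,c_u,\ldots,c_u^{d-1})$, where $c_u$ is the slope of the line through $p(u)$ and $p(v)$. These slopes are algebraically independent. Let $\{X_1,\ldots,X_m\}$ be a $d$-spread family of subsets of $W$. Any $d$ of the vectors $q(u)$ are linearly independent, so $Z_q(X)=\{0\}$ when $|X|\leq d$, and we may assume that $|X_i|>d$ for all $i$. Put $k=|W|-d$ and $T_i=W\sm X_i$. By (\ref{eq:spread}), the hypotheses of Lemma \ref{lem:gmmds} hold.

For a polynomial $f$ of degree less than $k$, define $\lambda_f\in\R^W$ by
$$\lambda_f(u)=\frac{f(c_u)}{\prod_{w\in W-u}(c_u-c_w)}.$$
For $0\leq j<d$, Lagrange interpolation shows that $\sum_u\lambda_f(u)c_u^j$ is the coefficient of $x^{|W|-1}$ in $x^jf(x)$, and this coefficient is zero. So $f\mapsto\lambda_f$ is an injective linear map into $Z_q(W)$, and it is onto because $\dim Z_q(W)=k$. It carries $P_i$ onto $Z_q(X_i)$. Hence the spaces $Z_q(X_i)$ are independent by Lemma \ref{lem:gmmds}.
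\eproof

\section{Closing remarks}

1. As noted in \cite{GJ}, a maximal $d$-sparse subgraph can be found greedily in polynomial time for fixed $d$. Theorem \ref{thm:main} therefore gives a deterministic polynomial time upper bound on $r_d(G)$ for every fixed $d$. The sum subtracted from $|F|$ in that theorem is zero when $d\leq 3$, by \cite[Lemma 2.1]{GJ}, but it can be positive when $d\geq 4$. For example, glue two copies of $K_6$ along an edge and then delete that edge. The resulting graph is $4$-sparse and has $28$ edges, and its $4$-critical components are the vertex sets of the two copies. The theorem gives $r_4\leq 27$.

\medskip\noindent
2. Dress's conjecture asserts that equality always holds in Theorem \ref{thm:dress} when $d=3$. Its analogue for the $C^1_2$-cofactor matroid was proved by Clinch, Jackson and Tanigawa \cite{CJT}. Our argument shows that the stress spaces of the maximal cliques are independent, but gives no information on whether they span. They need not span when $d=4$, since $K_{6,6}$ is known to be closed and dependent in $\cR_4$, see \cite{GSS}.

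\medskip\noindent
3. The three matroids we have considered are all {\em abstract $d$-rigidity matroids}, that is, matroids on the edge set of $K_n$ which have rank $dn-\binom{d+1}{2}$ and in which every copy of $K_{d+2}$ is a circuit. We do not know whether Theorem \ref{thm:main} holds for every such matroid. Our proof relies on a linear representation which is sufficiently generic at each vertex. Proposition \ref{prop:example} shows that a purely combinatorial proof cannot simply remove the critical components one at a time along independent sets of shared edges.

\end{document}
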